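\documentclass[11pt]{amsart}

\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\Transf}{\hat{T}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Weak convergence for Gibbs-Markov maps: a short proof]{A short proof of
the characterization of weak convergence of Birkhoff sums for Gibbs-Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel has determined which observables of a mixing Gibbs-Markov map
satisfy a limit theorem, assuming only that their local Lipschitz constants
have a moment of some positive order. We give a short proof of his theorem in
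full generality. It uses the exponential mixing of H\"older functions, a
truncation and the Cauchy-Schwarz inequality, and requires no perturbation
theory, interpolation spaces or regular variation. For observables outside
$L^2$ it gives a stronger statement: near the origin, the characteristic
function of a Birkhoff sum is close to that of the corresponding i.i.d.~sum,
uniformly in the number of terms.
\end{abstract}
\maketitle

\section{Introduction and results}

Consider a mixing Gibbs-Markov map $T$ on a space $X$, an observable
$f:X\to\R$, and its Birkhoff sums $S_nf=\sum_{k=0}^{n-1}f\circ T^k$. When can
these sums be centered and rescaled so as to converge in distribution?
Aaronson and Denker \cite{AD1,AD2} proved limit theorems for uniformly locally
Lipschitz observables whose distribution lies in a classical domain of
attraction. Gou\"ezel \cite[Theorem 1.5]{G} then answered the question
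completely, under a much weaker regularity assumption. The purpose of this note
is to give a simple proof of his theorem.

The proof in \cite{G} has two parts. The first is an expansion of the leading
eigenvalue of a perturbed transfer operator, to order $|t|^{p+\epsilon}$ when
$f\in L^p$. It relies on a higher order version of the Keller-Liverani theorem
\cite{KL}, applied to a chain of interpolation spaces. The error in this
expansion is not always negligible, and the second part deals with this
difficulty by means of regular variation and of a theorem on tight cocycles
\cite{AW}. We know of no other proof of the full statement. The articles
\cite{KPZ,LMM} use it as an input. Related results either concern special
observables, such as functions of a continued fraction digit \cite{Sz}, or
assume from the start that the distribution is in a domain of attraction
\cite{EJV,MPT}.

We will avoid both parts of the original proof by working directly with the
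characteristic functions $\varphi_n(t)=E(e^{\ic tS_nf})$, and by measuring
errors against $\norm{e^{\ic tf}-1}_2$ instead of powers of $t$. For
$f\notin L^2$, we will see that $\varphi_{n+1}=\varphi_1\varphi_n
+o(\|e^{\ic tf}-1\|_2^2)$ uniformly in $n$, while
$|\varphi_1|\leq 1-\|e^{\ic tf}-1\|_2^2/4$. The errors are therefore damped
faster than they accumulate, and $\varphi_n$ stays close to $\varphi_1^n$
forever.

\subsection{The characterization for Gibbs-Markov maps}

The setting is that of \cite{G}. Let $m$ be a Borel probability measure on a
bounded metric space $(X,d)$. We write $\int v$ or $E(v)$ for $\int v\dd m$,
and $\norm{\cdot}_p$ for the norm of $L^p(m)$. A map $T:X\to X$ preserving $m$
is \emph{Gibbs-Markov} if, for some partition $\alpha$ of $X$ into sets of
positive measure, the following properties hold modulo null sets.
\begin{enumerate}
\item Each $a\in\alpha$ is mapped invertibly onto a union $Ta$ of elements of
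$\alpha$.
\item There is a finite family $\alpha_0\subset\alpha$ such that the images of
its elements cover $X$, and every $Ta$ contains an element of $\alpha_0$.
\item For some $\gamma<1$, one has $d(x,y)\leq\gamma\, d(Tx,Ty)$ whenever $x,y$
lie in the same element of $\alpha$.
\item For some $C$ and for all such $x,y$, the inverse $g$ of the jacobian of
$T$ satisfies $|1-g(x)/g(y)|\leq C d(Tx,Ty)$.
\end{enumerate}
It is \emph{mixing} if, given $a,b\in\alpha$, one has $b\subset T^na$ for all
large $n$. The best Lipschitz constant of $f$ on $a$ is denoted by $Df(a)$.

\begin{thm}[Gou\"ezel]
\label{thm:main}
Let $T$ be a mixing Gibbs-Markov map, and let $f:X\to\R$ be such that
$\sum_{a\in\alpha}m(a)Df(a)^\eta<\infty$ for some $\eta\in(0,1]$.

If $f\in L^2$, one of the following holds.
\begin{itemize}
\item One can write $f=u-u\circ T+c$ almost everywhere, with $u$ measurable and
$c\in\R$. In this case $u$ is bounded, and $S_nf-nc$ converges in distribution
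to the difference of two independent copies of $u$.
\item There is no such decomposition. In this case, with $\tilde f=f-\int f$,
the series
$\sigma^2=\int\tilde f^2+2\sum_{k\geq1}\int\tilde f\cdot\tilde f\circ T^k$
converges to a positive number, and $S_n\tilde f/\sqrt n$ converges in
distribution to $\boN(0,\sigma^2)$.
\end{itemize}

If $f\notin L^2$, let $Z_0,Z_1,\dots$ be independent copies of $f$. For any
$A_n\in\R$, $B_n>0$ and any real random variable $W$, the following convergences
in distribution are equivalent:
\[
  \frac{S_nf-A_n}{B_n}\to W
  \qquad\Longleftrightarrow\qquad
  \frac{Z_0+\dots+Z_{n-1}-A_n}{B_n}\to W.
\]
\end{thm}

Thus, when $f\notin L^2$, the classical theory of domains of attraction (see
\cite{F}) describes all the nondegenerate limit theorems for $S_nf$. This theory
will play no role in the proof.

\subsection{A uniform comparison with the i.i.d.~case}

The last assertion of Theorem~\ref{thm:main} is the combination of two
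statements. The first one is soft, and has nothing to do with dynamics.

\begin{prop}
\label{prop:soft}
Let $Z_0,Z_1,\dots$ be i.i.d.~nonconstant random variables, and let $Y_n$ be
random variables such that
\begin{equation}
  \label{eq:comparison}
  \sup_{n\geq1}\left|E(e^{\ic tY_n})-E(e^{\ic tZ_0})^n\right|\to0
  \quad\text{when }t\to0.
\end{equation}
Then, for any $A_n\in\R$ and $B_n>0$, the sequence $(Y_n-A_n)/B_n$ converges in
distribution to a random variable $W$ if and only if
$(Z_0+\dots+Z_{n-1}-A_n)/B_n$ does.
\end{prop}

\begin{prop}
\label{prop:GM}
Let $T$ and $f$ be as in Theorem~\ref{thm:main}, with $f\notin L^2$. Then
\[
  \sup_{n\geq1}\left|E(e^{\ic tS_nf})-E(e^{\ic tf})^n\right|\to0
  \quad\text{when }t\to0.
\]
\end{prop}

\begin{rmk}
The argument gives a little more than \cite[Theorem 1.5]{G}. The limit $W$ may
be constant, and the proof of Proposition~\ref{prop:soft} applies unchanged
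along any subsequence of the integers. Moreover, property (2) is only used
through its consequence $\inf_a m(Ta)>0$, which is the assumption made in
\cite{AD1}. On the other hand, we do not recover the other results of \cite{G},
such as the higher order expansion of the eigenvalue and its application to the
Berry-Esseen theorem.
\end{rmk}

Proposition~\ref{prop:soft} is proved in Section~\ref{sec:soft}.
Section~\ref{sec:GM} contains our main estimate, Lemma~\ref{lem:main}, from
which we deduce both Proposition~\ref{prop:GM} and the $L^2$ case of
Theorem~\ref{thm:main}. Apart from textbook facts, the only result we quote is
the exponential mixing \eqref{eq:mixing} of the unperturbed transfer operator,
which is also the starting point of \cite{G}.

\section{Using the uniform comparison}
\label{sec:soft}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
Let $V_n$ be one of the two sequences $Y_n$ and $Z_0+\dots+Z_{n-1}$, and assume
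that $(V_n-A_n)/B_n$ converges to $W$. It suffices to show that $B_n\to\infty$.
Indeed, \eqref{eq:comparison} at the points $t/B_n$ then shows that the
characteristic functions of the two normalized sequences have the same pointwise
limit, and L\'evy's continuity theorem applies.

Suppose that $B_n$ is bounded along a subsequence. Then $V_n-A_n$ is tight along
this subsequence, so $|E(e^{\ic tV_n})|\geq1/2$ for all these $n$ and all $t$ in
a fixed neighborhood of $0$. As $Z_0$ is not constant, we can choose $t$ in this
neighborhood such that $|E(e^{\ic tZ_0})|<1$ and the supremum in
\eqref{eq:comparison} is at most $1/4$. We get
$1/2\leq|E(e^{\ic tZ_0})|^n+1/4$ for infinitely many $n$, which is impossible.
\end{proof}

\section{Characteristic functions for Gibbs-Markov maps}
\label{sec:GM}

We fix $T$, $f$ and $\eta$ as in Theorem~\ref{thm:main}. Constants denoted by
$C$ depend only on these data. We rescale the distance so that $d\leq1$, and
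discard a null set so that the defining properties of $T$ hold everywhere.

\subsection{The transfer operator}

For $x\in Ta$, let $x_a$ be the preimage of $x$ in $a$. The transfer operator
\[
  \Transf v(x)=\sum_{a\,:\,x\in Ta}g(x_a)v(x_a)
\]
is a positive contraction of every $L^p$. It satisfies $\Transf1=1$,
$\int\Transf v=\int v$ and $\Transf(v\cdot w\circ T)=w\Transf v$. We set
\[
  Q_kv=\Transf^kv-\int v.
\]
For $v:X\to\C$, let $Hv$ be the \emph{function} which is constant on each
$a\in\alpha$, with value $\sup_{x\neq y\in a}|v(x)-v(y)|/d(x,y)^\eta$. Since
$d\leq1$,
\begin{equation}
  \label{eq:sup}
  \sup_a|v|\leq|v(x)|+Hv(x)\quad\text{for all }x\in a.
\end{equation}

We need two classical facts. First, $m(a)=\int_{Ta}g(x_a)\dd m(x)$, so bounded
distortion and $\inf_am(Ta)>0$ give $g\leq Cm(a)$ on $a$. Hence
\begin{equation}
  \label{eq:Gibbs}
  \Transf|v|\leq C\sum_{a\in\alpha}m(a)\sup_a|v|.
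\end{equation}
Second, by \cite[Proposition 1.4 and Theorem 1.6]{AD1}, there is
$\theta\in(0,1)$ such that, for all $k\geq0$ and all $v$ with $v$ and $Hv$
bounded,\footnote{This reference uses the distances $r^{s(x,y)}$, where $s$ is
the separation time. By expansion, $d\leq\gamma^{s}$. Its results therefore
apply to our functions with $r=\gamma^\eta$.}
\begin{equation}
  \label{eq:mixing}
  \norm{Q_kv}_\infty\leq C\theta^k\left(\norm{v}_\infty+\norm{Hv}_\infty\right).
\end{equation}
The next lemma is the usual Doeblin-Fortet computation.

\begin{lem}
If $\int(|v|+Hv)<\infty$, then
\begin{equation}
  \label{eq:DF}
  \|H(\Transf v)\|_\infty\leq\gamma^\eta\|\Transf(Hv)\|_\infty
  +C\|\Transf|v|\|_\infty,
\end{equation}
and, for all $k\geq1$,
\begin{equation}
  \label{eq:mixing2}
  \norm{Q_kv}_\infty\leq C\theta^k\int(|v|+Hv).
\end{equation}
\end{lem}

\begin{proof}
Two points $x,y$ in the same element of $\alpha$ belong to the same sets $Ta$.
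By expansion and bounded distortion,
\begin{align*}
  |\Transf v(x)-\Transf v(y)|
  &\leq\sum_ag(x_a)|v(x_a)-v(y_a)|+\sum_a|g(x_a)-g(y_a)|\,|v(y_a)|\\
  &\leq d(x,y)^\eta\left(\gamma^\eta\,\Transf(Hv)(x)+C\,\Transf|v|(y)\right).
\end{align*}
This is \eqref{eq:DF}. With \eqref{eq:sup} and \eqref{eq:Gibbs}, it follows that
$\Transf v$ and $H(\Transf v)$ are bounded by $C\int(|v|+Hv)$. Applying
\eqref{eq:mixing} to $Q_kv=Q_{k-1}(\Transf v)$, we get \eqref{eq:mixing2}.
\end{proof}

\subsection{A recursion and the main estimate}

For $t\in\R$, which we usually omit from the notation, let
\[
  h=e^{\ic tf}-1,\qquad w_n=\Transf^n(e^{\ic tS_nf}),\qquad
  \varphi_n=\int w_n=E(e^{\ic tS_nf}).
\]
Then $w_0=1$, $|w_n|\leq1$, and
\[
  w_{n+1}=\Transf(e^{\ic tf}w_n)=\Transf w_n+\Transf(hw_n).
\]
Integrating this relation gives $\varphi_{n+1}=\varphi_n+\int hw_n$, that is,
\begin{equation}
  \label{eq:rec}
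  \varphi_{n+1}-\varphi_1\varphi_n=\int h\,(w_n-\varphi_n).
\end{equation}
This is a finite time version of the formula for the eigenvalue used in
\cite[Paragraph 3.1]{G}. Iterating the same relation gives
$w_n=1+\sum_{k=1}^n\Transf^k(hw_{n-k})$, whence
\begin{equation}
  \label{eq:Duhamel}
  w_n-\varphi_n=\sum_{k=1}^nQ_k(hw_{n-k}).
\end{equation}
To pass from one step to $n$ steps, we will use the telescoping bound
\begin{equation}
  \label{eq:telescope}
  |\varphi_n-\lambda^n|\leq\sum_{j=0}^{n-1}|\lambda|^{n-1-j}\,
  |\varphi_{j+1}-\lambda\varphi_j|\qquad(\lambda\in\C).
\end{equation}

It remains to estimate the terms in \eqref{eq:Duhamel}. We use mixing where $Df$
is small, and the Cauchy-Schwarz inequality for $\Transf$ where it is large. A
similar splitting, and H\"older's inequality for $\Transf$, serve in
\cite[Paragraph 3.4]{G} to gain integrability. Here the threshold grows with $k$,
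and we stay in $L^2$, gaining a small constant instead. This gain is analogous
to the uniform integrability in $L^2$ assumed for Markov chains in \cite{EJV}.

\begin{lem}
\label{lem:main}
Let $\rho=\theta^{\eta/4}$. For all $|t|\leq1$, $n\geq0$, $k\geq1$ and $R\geq1$,
\begin{equation}
  \label{eq:main}
  \norm{Q_k(hw_n)}_2\leq C\rho^k\left(\norm{h}_1+R|t|+R^{-\eta/2}\norm{h}_2\right).
\end{equation}
Moreover,
\begin{equation}
  \label{eq:flat}
  \sup_{n\geq 0}\norm{w_n-\varphi_n}_\infty\to0\quad\text{when }t\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $D$ be the function equal to $Df(a)$ on each $a\in\alpha$, so that
$\int D^\eta<\infty$. Since $|e^{\ic s}-e^{\ic s'}|\leq\min(2,|s-s'|)$, we have
\begin{equation}
  \label{eq:Hh}
  Hh\leq|t|D\qquad\text{and}\qquad Hh\leq2|t|^\eta D^\eta.
\end{equation}
In particular $H(e^{\ic tf}w_n)\leq Hw_n+2D^\eta$. The function $\Transf(D^\eta)$
is bounded by \eqref{eq:Gibbs}, so \eqref{eq:DF} gives
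$\norm{Hw_{n+1}}_\infty\leq\gamma^\eta\norm{Hw_n}_\infty+C$. Hence $Hw_n\leq C$
for all $n$. It follows that $H(hw_n)\leq Hh+C\sup_a|h|$ on $a$, and this is at
most $C(|h|+Hh)$ by \eqref{eq:sup}. If $G$ is a union of elements of $\alpha$,
then $H(1_Gv)=1_GHv$, and \eqref{eq:mixing2} yields
\begin{equation}
  \label{eq:good}
  \norm{Q_k(1_Ghw_n)}_\infty\leq C\theta^k\left(\norm{h}_1+\int_GHh\right).
\end{equation}
For $G=X$, the right hand side is at most $C\theta^k(\norm{h}_1+|t|^\eta)$. Since
$\norm{h}_1\to0$ when $t\to0$, summing in \eqref{eq:Duhamel} proves
\eqref{eq:flat}.

Now let $K\geq1$, $G=\{D\leq K\}$ and $B=\{D>K\}$. Then $\int_GHh\leq K|t|$ by
\eqref{eq:Hh}, and $m(B)\leq CK^{-\eta}$ by Markov's inequality. The
Cauchy-Schwarz inequality and \eqref{eq:Gibbs} give, pointwise,
\[
  |\Transf(1_Bhw_n)|^2\leq\Transf(1_B)\,\Transf(|h|^2)
  \leq Cm(B)\,\Transf(|h|^2).
\]
Integrating, we get $\|\Transf(1_Bhw_n)\|_2\leq CK^{-\eta/2}\norm{h}_2$. The same
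bound holds for $Q_k(1_Bhw_n)$, since neither applying $\Transf$ nor subtracting
the mean increases the $L^2$ norm. Adding \eqref{eq:good}, we obtain
\[
  \norm{Q_k(hw_n)}_2\leq C\theta^k\left(\norm{h}_1+K|t|\right)
  +CK^{-\eta/2}\norm{h}_2.
\]
The choice $K=R\theta^{-k/2}$ gives \eqref{eq:main}.
\end{proof}

\subsection{The uniform comparison outside \texorpdfstring{$L^2$}{L2}}

\begin{proof}[Proof of Proposition~\ref{prop:GM}]
All the limits are taken as $t\to0$. As in \cite[Lemma 2.2]{G}, the assumption
$f\notin L^2$ is used through the relations
\begin{equation}
  \label{eq:negligible}
  |t|=o(\norm{h}_2),\qquad\norm{h}_1=o(\norm{h}_2).
\end{equation}
The first one follows from Fatou's lemma, since $|h/t|^2\to f^2$ pointwise. For
the second one, write
$\norm{h}_1\leq M|t|+m\{|f|>M\}^{1/2}\norm{h}_2$ and take $M$ large.

By \eqref{eq:Duhamel} and \eqref{eq:main}, for every $R\geq1$,
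\[
  \sup_n\norm{w_n-\varphi_n}_2
  \leq C\left(\norm{h}_1+R|t|+R^{-\eta/2}\norm{h}_2\right).
\]
Since $R$ is arbitrary, \eqref{eq:negligible} shows that the left hand side is
$o(\norm{h}_2)$. Applying the Cauchy-Schwarz inequality in \eqref{eq:rec}, we get
\[
  \sup_n|\varphi_{n+1}-\varphi_1\varphi_n|=o(\norm{h}_2^2).
\]
On the other hand, $e^{\ic tf}$ and $h$ have the same variance, so
\[
  2(1-|\varphi_1|)\geq1-|\varphi_1|^2=\norm{h}_2^2-|E(h)|^2\geq\norm{h}_2^2/2>0
\]
for small $t\neq0$, again by \eqref{eq:negligible}. Therefore,
\eqref{eq:telescope} for $\lambda=\varphi_1$ gives
\[
  \sup_n|\varphi_n-\varphi_1^n|\leq\frac{o(\norm{h}_2^2)}{1-|\varphi_1|}\to0.
  \qedhere
\]
\end{proof}

A function outside $L^2$ is not constant, so Proposition~\ref{prop:soft} applies
to $Y_n=S_nf$. This proves Theorem~\ref{thm:main} when $f\notin L^2$.

\subsection{The \texorpdfstring{$L^2$}{L2} case}

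The two lemmas of this paragraph give the two alternatives of
Theorem~\ref{thm:main} for $f\in L^2$, and so complete its proof. The first one
should be applied to $\tilde f$, which has the same Lipschitz constants as $f$.
The function $\chi$ in its proof is the one from Gordin's method \cite{Go}.

\begin{lem}
Assume that $f\in L^2$ and $\int f=0$. Then the series defining $\sigma^2$
converges, $\sigma^2\geq0$, and $S_nf/\sqrt n$ converges in distribution to
$\boN(0,\sigma^2)$. If $\sigma^2=0$, then $f=u-u\circ T$ for some $u\in L^2$.
\end{lem}

\begin{proof}
We have $|h|\leq|tf|$, so $h/t\to\ic f$ in $L^2$ when $t\to0$, and
\eqref{eq:main} for $R=1$ gives
\begin{equation}
  \label{eq:mainL2}
  \norm{Q_k(t^{-1}hw_n)}_2\leq C\rho^k\qquad(0<|t|\leq1).
\end{equation}
Taking $n=0$ and letting $t\to0$, we get $\|\Transf^kf\|_2\leq C\rho^k$. Hence
$\chi=\sum_{k\geq1}\Transf^kf$ converges in $L^2$. Since
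$\int f\cdot f\circ T^k=\int f\,\Transf^kf$, the series defining $\sigma^2$
converges, to $\int f^2+2\int f\chi$. Moreover $\Transf(f+\chi)=\chi$, so
$\int(f+\chi)\cdot\chi\circ T=\int\chi^2$ and
\[
  \int(f+\chi-\chi\circ T)^2=\int(f+\chi)^2-\int\chi^2=\sigma^2.
\]
This shows that $\sigma^2\geq0$, and proves the last assertion with $u=-\chi$.

We turn to the central limit theorem. Let
\[
  \epsilon_k(t)=\sup_{n\geq k}
  \norm{Q_k\left(t^{-1}hw_{n-k}-\ic\varphi_nf\right)}_2.
\]
By the above, $\epsilon_k(t)\leq C\rho^k$. For fixed $k$, we also have
$\epsilon_k(t)\to0$ when $t\to0$. Indeed $h/t\to\ic f$ in $L^2$, while
$\sup_{n\geq k}\norm{w_{n-k}-\varphi_n}_\infty\to0$ by \eqref{eq:flat} and the
bound $|\varphi_{j+1}-\varphi_j|\leq\norm{h}_1$. By dominated convergence,
$\epsilon(t)=\sum_{k\geq1}\epsilon_k(t)$ tends to $0$, and \eqref{eq:Duhamel}
gives
\[
  \norm{t^{-1}(w_n-\varphi_n)-\ic\varphi_n\chi}_2\leq\epsilon(t)+C\rho^n.
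\]
Inserting this in \eqref{eq:rec}, we obtain, uniformly in $n$,
\[
  \varphi_{n+1}=\left(\varphi_1-t^2\int f\chi\right)\varphi_n+o(t^2)+O(t^2\rho^n).
\]
As $\varphi_1=1-t^2E(f^2)/2+o(t^2)$, the factor in parentheses is
$\lambda+o(t^2)$ for $\lambda=e^{-\sigma^2t^2/2}\leq1$. By \eqref{eq:telescope},
\[
  \left|\varphi_n(t)-e^{-n\sigma^2t^2/2}\right|\leq n\cdot o(t^2)+Ct^2.
\]
For $t=s/\sqrt n$, this shows that $E(e^{\ic sS_nf/\sqrt n})\to e^{-\sigma^2s^2/2}$.
\end{proof}

\begin{lem}
Assume that $f=u-u\circ T+c$ almost everywhere, with $u:X\to\R$ measurable. Then
$u\in L^\infty$, and $S_nf-nc$ converges in distribution to the difference of two
independent copies of $u$.
\end{lem}

\begin{proof}
Bounded Lipschitz functions are dense in $L^1$, so \eqref{eq:mixing} implies that
$\Transf^nv\to\int v$ in $L^1$ for every $v\in L^1$. Let
$\kappa(t)=E(e^{\ic tu})$. Since $S_nf-nc=u-u\circ T^n$, we have for every
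$t\in\R$
\[
  e^{-\ic tnc}w_n=e^{-\ic tu}\,\Transf^n(e^{\ic tu})\to\kappa(t)e^{-\ic tu}
  \quad\text{in }L^1.
\]
Integrating, we get $e^{-\ic tnc}\varphi_n(t)\to|\kappa(t)|^2$, which is the
announced convergence in distribution.

These two limits also show that
\[
  \norm{\kappa(t)e^{-\ic tu}-|\kappa(t)|^2}_\infty
  \leq\sup_n\norm{w_n-\varphi_n}_\infty.
\]
When $t\to0$, the right hand side tends to $0$ by \eqref{eq:flat}, and
$\kappa(t)\to1$. Hence there is $\tau>0$ such that, for each $t\in[0,\tau]$, one
has $\cos(tu)\geq1/2$ almost everywhere. By Fubini's theorem, almost every $x$
with $u(x)\neq0$ satisfies
\[
  \frac{\tau}{2}\leq\int_0^\tau\cos(tu(x))\dd t\leq\frac{1}{|u(x)|}.
\]
Thus $|u|\leq2/\tau$ almost everywhere.
\end{proof}

\end{document}
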